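\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\title{The sharp loss in the multilinear Kakeya inequality for rough curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} For curves with Lipschitz constant $\delta$ in a cube of side $S$ in $\RR^n$, $n \ge 3$, we show that the loss in the multilinear Kakeya inequality is $S^\eps$ with $\eps$ comparable to $\delta^2/\log(1/\delta)$. For $C^1$ curves whose tangents have modulus of continuity $\omega$, the loss is governed by the integral of $\omega^2/\log(1/\omega)$ over the scales. For integral curves of direction fields with modulus $\omega$, there is no loss exactly when this integral converges. \end{abstract}

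\maketitle

The multilinear Kakeya inequality bounds the overlap of $n$ transverse families of tubes in $\RR^n$. For straight tubes in a cube of side $S$, Bennett, Carbery, and Tao \cite{BCT} proved it with a loss of $S^\eps$, and Guth \cite{G1} removed the loss. In \cite{G2}, Guth gave a short multiscale proof of the $S^\eps$ version. That proof also works for curves with a small Lipschitz constant $\delta$, and it gives $\eps = C/\log(1/\delta)$. Recently He and Jian \cite{HJ}, and independently Brazitikos and Carbery \cite{BC}, used optimal transport to show that there is no loss for $C^2$ curves, confirming a conjecture of Tao \cite{T}. He and Jian also proved that for $n \ge 3$ the loss for Lipschitz curves is unbounded, however small $\delta$ is. Their statement gives no rate. They report that a counterexample had been announced earlier by Cs{\H o}rnyei and Jones.

In this paper we find the size of the loss for Lipschitz curves, and we study how it decreases as the curves become smoother.

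Let $\pi_j : \RR^n \to \RR^{n-1}$ delete the $j^{th}$ coordinate. For $1 \le j \le n$ and $1 \le a \le N_j$, let $\gamma_{j,a}$ be the graph $\{x : \pi_j x = g_{j,a}(x_j)\}$ of a Lipschitz function $g_{j,a} : \RR \to \RR^{n-1}$. Let $T_{j,a}$ be the characteristic function of its 1-neighborhood. We look for the best constant $K$ in
\begin{equation} \label{mk}
\int_{Q_S} \prod_{j=1}^n \Big( \sum_{a=1}^{N_j} T_{j,a} \Big)^{\frac{1}{n-1}} \le K \prod_{j=1}^n N_j^{\frac{1}{n-1}},
\end{equation}
where $Q_S$ is a cube of side $S \ge 1$. Throughout, $n \ge 3$. The constants $c, C > 0$, and those hidden in $\lesssim$ and $O(\cdot)$, depend only on $n$. We write
$$ \beta(\delta) = \frac{\delta^2}{\log(1/\delta)}. $$

\begin{theorem} \label{lip} Let $0 < \delta \le 1/2$. The best constant $K$ such that \eqref{mk} holds whenever all the $g_{j,a}$ are $\delta$-Lipschitz satisfies
$$ c\, S^{c \beta(\delta)} \le K \le C S^{C \beta(\delta)}. $$
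\end{theorem}

Next we turn to $C^1$ curves. A \emph{modulus} is a nondecreasing function $\omega : (0,\infty) \to (0,1/2]$ such that $\omega(t)/t$ is nonincreasing. We put
$$ J_\omega(S) = \int_{1/S}^1 \frac{\omega(t)^2}{\log(1/\omega(t))} \, \frac{dt}{t}. $$

\begin{theorem} \label{modulus} Let $\omega$ be a modulus, and consider $C^1$ curves with $|g_{j,a}'| \le (5n)^{-1}$.

(a) For the class of curves with $|g_{j,a}'(s) - g_{j,a}'(s')| \le \omega(|s-s'|/S)$, the best constant in \eqref{mk} satisfies
$$ c\, e^{c J_\omega(S)} \le K \le C (\log 10 S)^C e^{C J_\omega(S)}. $$

(b) Suppose instead that each family is tangent to a direction field with modulus $\omega$. That is, $g_{j,a}'(x_j) = u_j(x)$ for all $x \in \gamma_{j,a}$, where $u_j : \RR^n \to \RR^{n-1}$ obeys $|u_j| \le (5n)^{-1}$ and $|u_j(x) - u_j(x')| \le \omega(|x-x'|/S)$. The best constant over all such fields and curves satisfies
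$$ c\, e^{c J_\omega(S)} \le K \le C e^{C J_\omega(S)}. $$
In particular, $K$ is bounded in $S$ if and only if $J_\omega(\infty) < \infty$.
\end{theorem}

For example, suppose that $\omega(t) = (\log 1/t)^{-\alpha}$ for small $t$. If $0 < \alpha < 1/2$, then in both classes $\log K$ is comparable to $(\log S)^{1-2\alpha}/\log\log S$ for large $S$, with constants depending on $\omega$. In class (b) there is no loss exactly when $\alpha > 1/2$. Part (b) is related to the nonlinear Loomis-Whitney inequalities of \cite{BHT, BB, CHV}, which concern fibers of submersions. Such fibers stay at comparable distances from each other, while the curves in (b) may bunch together. We have not been able to remove the power of $\log S$ in part (a).

The upper bounds follow the multiscale plan of \cite{G2}. There, passing through a block of about $\log(1/\delta)$ dyadic scales costs a factor $C$. We show that the whole block costs only $1 + C\delta^2$. To do this we expand the Loomis-Whitney inequality to second order around an arbitrary product measure, and we bound the second variation, uniformly in the measure, by a Bochner identity. We work with entropy, as in \cite{CC} and in the stability theory of \cite{EFKY}. We change scale by conditioning on a noisy observation, an idea that is close to the heat flow of \cite{BCT} and to Eldan's stochastic localization \cite{E}. The lower bounds are a quantitative version of the example in \cite{HJ}.

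\section{The proof of the upper bound}

We write $H$, $h$, $I$, and $D(\cdot\|\cdot)$ for entropy, differential entropy, mutual information, and relative entropy. We use their standard properties \cite{CT}, including the inequalities $\|p-q\|_1^2 \le 2 D(p\|q)$ (Pinsker) and $\int (\sqrt p - \sqrt q)^2 \le D(p\|q)$.

\subsection{Reduction to an entropy estimate} \label{reduction}

Fix families of curves with Lipschitz constants at most $1/2$. The tangent vector of $\gamma_{j,a}$ at the parameter $s$ is the vector $v$ with $v_j = 1$ and $\pi_j v = g_{j,a}'(s)$.

A \emph{configuration} is a random tuple $(X, \Gamma_1, \dots, \Gamma_n)$ with finitely many values, such that $X \in \ZZ^n$, $1 \le \Gamma_j \le N_j$, and $|\pi_j X - g_{j,\Gamma_j}(X_j)| \le 4\sqrt n$. Its \emph{value} is
$$ \cV = \sum_{j=1}^n H(X | \Gamma_j) - H(X). $$

\begin{lemma} \label{dual} There is a configuration, with $X$ in a ball of radius $2\sqrt n S$, such that \eqref{mk} holds for the given curves with $K = e^{\cV/(n-1)}$, unless the left side of \eqref{mk} is zero. \end{lemma}

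\begin{proof} For $x \in \ZZ^n$ such that $x + [0,1)^n$ meets $Q_S$, let $f_j(x)$ be the number of tubes of the $j^{th}$ family that meet $x + [0,1)^n$. The integral in \eqref{mk} is at most $\Sigma = \sum_x \prod_j f_j(x)^{1/(n-1)}$. Choose $X$ with probability proportional to the summand, and then choose $\Gamma_j$ uniformly among the $f_j(X)$ tubes. We have
$$ (n-1) H(X) = (n-1) \log \Sigma - \sum_j \EE \log f_j(X) $$
and
$$ H(X|\Gamma_j) = H(X) + H(\Gamma_j|X) - H(\Gamma_j) \ge H(X) + \EE \log f_j(X) - \log N_j. $$
Therefore $\cV \ge (n-1)\log \Sigma - \sum_j \log N_j$. \end{proof}

Let $W$ be another random variable, and let $\cV_w$ be the value of the configuration conditioned on $W = w$. By the definition of mutual information,
\begin{equation} \label{cond}
\cV = \EE\, \cV_W + \sum_j I(X;W|\Gamma_j) - I(X;W).
\end{equation}
In particular, if $W$ has finitely many values, then for some $w$,
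\begin{equation} \label{crude} \cV \le \cV_w + n H(W). \end{equation}

Let $\theta : [1,\infty) \to (0,1/2]$ be nondecreasing. We call a configuration \emph{$\theta$-aligned} if every ball $B$ of radius $\ell \ge 1$ has vectors $w_1, \dots, w_n$, with $|w_j - e_j| \le (5n)^{-1}$, such that the following holds. Whenever $X \in B$, the tangent vector of $\gamma_{j,\Gamma_j}$ is within $\theta(\ell)$ of $w_j$ at almost every parameter $s$ with $|s - X_j| \le 2\ell$. This property survives conditioning.

\begin{theorem} \label{entropy} If a configuration is $\theta$-aligned and $X$ lies in a ball of radius $\ell_0 \ge 1$, then
$$ \cV \le C + C \int_1^{\ell_0} \beta(\theta(\ell)) \frac{d\ell}{\ell}. $$
\end{theorem}

For $\delta$-Lipschitz curves we can take $\theta \equiv \delta$ and $w_j = e_j$. So Lemma \ref{dual} and Theorem \ref{entropy} give the upper bound in Theorem \ref{lip}. The rest of this section proves Theorem \ref{entropy}.

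\subsection{The axis parallel case and its second variation} \label{axis}

Let $q(y) = q_1(y_1) \cdots q_n(y_n)$ be a product of smooth positive probability densities. Unmarked norms and inner products are those of $L^2(q)$. Let $E_j$ be the operator that averages over $y_j$ against $q_j$, and let $P_j = 1 - E_j$. The $P_j$ are commuting orthogonal projections, and they are bounded on $L^1(q)$ and $L^\infty$.

For a probability density $p$ with $D(p\|q) < \infty$, let $\pi_j p$ be its push-forward under $\pi_j$, and put
$$ D_j(p) = D(p\|q) - D(\pi_j p \,\|\, \pi_j q). $$
If $Y$ has density $p$ and $Y_j$ has density $q_j$, then $D_j(p) = I(Y_j; \pi_j Y)$.

By the chain rule, $D(p\|q)$ is the sum over $j$ of the mean relative entropy of the law of $Y_j$ given $Y_1, \dots, Y_{j-1}$, with respect to $q_j$. By convexity the $j^{th}$ term is at most $D_j(p)$. This gives Han's inequality, which is the entropy form of the Loomis-Whitney inequality:
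\begin{equation} \label{han} \cH(p) := \sum_j D_j(p) - D(p\|q) \ge 0. \end{equation}
If the $q_j$ are the marginals of $p$, then the first term in the chain rule vanishes. We may put any coordinate first, and averaging over this choice gives
\begin{equation} \label{han2} \sum_j D_j(p) \ge \frac{n}{n-1} D(p\|q). \end{equation}

We need to know how these quantities change under a small bounded perturbation. The next lemma does not assume that $p/q$ is pointwise close to 1.

\begin{lemma} \label{expand} Let $p$ be a positive probability density with $\kappa = D(p\|q) < \infty$. Let $\tilde p = p(1-\psi)$ be a probability density with $|\psi| \le \eta \le 1/2$. Then, up to errors $O(\eta \kappa + \eta^2 \kappa^{1/2} + \eta^3)$,
\begin{align*}
D(\tilde p\|q) &= D(p\|q) - \int \psi \,(p-q) + \tfrac12 \|\psi\|^2, \\
D_j(\tilde p) &= D_j(p) - \int (P_j \psi)(p-q) + \tfrac12 \|P_j \psi\|^2.
\end{align*}
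\end{lemma}

\begin{proof} We have $D(\tilde p\|q) - D(p\|q) = D(\tilde p\|p) - \int \psi\, p \log(p/q)$. By Taylor's formula and Pinsker's inequality,
$$ D(\tilde p\|p) = \tfrac12 \int \psi^2 p + O(\eta^3) = \tfrac12 \|\psi\|^2 + O(\eta^2 \kappa^{1/2} + \eta^3). $$
The function $p\log(p/q) - (p-q)$ is nonnegative and has integral $\kappa$. This proves the first formula.

Write $p' = \pi_j p$ and $q' = \pi_j q$. Then $\pi_j \tilde p = p'(1-\psi')$, where $\psi'(y')$ is the average of $\psi$ against the conditional density $p(\cdot|y')$ of $y_j$. Since $D(p'\|q') \le \kappa$, the first formula applies to $p'$, $q'$, and $\psi'$. We claim that in it we may replace $\psi'$ by $E_j\psi$. Subtracting the result from the first formula then gives the second one.

We have $|\psi' - E_j \psi| \le \eta\, d$, where $d(y') = \|p(\cdot|y') - q_j\|_1 \le 2$. Pinsker's inequality gives $\int d^2 p' \le 2 D_j(p) \le 2\kappa$. Hence
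$$ \int d^2 \big(\sqrt{p'} + \sqrt{q'}\big)^2 \le \int d^2 \Big( 8 p' + 2\big(\sqrt{p'} - \sqrt{q'}\big)^2 \Big) \lesssim \kappa. $$
By Cauchy-Schwarz, $\int d\, |p'-q'| \lesssim \kappa$ and $\int d\, q' \lesssim \kappa^{1/2}$. So the replacement changes the linear term by $O(\eta\kappa)$ and the quadratic term by $O(\eta^2\kappa^{1/2})$. \end{proof}

Let $\partial_k^* f = -q_k^{-1} \partial_k (q_k f)$ be the formal adjoint of $\partial_k$ in $L^2(q)$. The next lemma is the linearized form of our problem. In it, $b_j$ plays the role of the mean transverse displacement of the $j^{th}$ family, and $\partial_j b_j$ is the mean slope. The important point is that the inequality does not depend on $q$.

\begin{lemma} \label{bochner} Let $b_{jk}$, for $j \ne k$, be smooth functions such that $\tilde\psi_j = \sum_{k \ne j} \partial_k^* b_{jk}$ and $\partial_j b_{jk}$ lie in $L^2(q)$. If $\zeta \in L^2(q)$ has mean zero, then
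$$ \|\zeta\|^2 \le \sum_j \|P_j(\zeta - \tilde\psi_j)\|^2 + \sum_{j \ne k} \|\partial_j b_{jk}\|^2. $$
\end{lemma}

\begin{proof} Let $L_j = \partial_j^* \partial_j$ and $L = \sum_j L_j$, and let $w \in C_c^\infty(\RR^n)$. Since $q$ is a product, $\partial_k$ commutes with $\partial_j^*$ for $j \ne k$. Integration by parts gives
$$ \|Lw\|^2 = \sum_j \|L_j w\|^2 + \sum_{j \ne k} \|\partial_j \partial_k w\|^2, \qquad \langle \tilde\psi_j, L_j w\rangle = \sum_{k \ne j} \langle \partial_j b_{jk}, \partial_j \partial_k w \rangle. $$
Also $P_j L_j w = L_j w$. Therefore
$$ \langle \zeta, Lw \rangle = \sum_j \langle P_j(\zeta - \tilde\psi_j), L_j w\rangle + \sum_{j \ne k} \langle \partial_j b_{jk}, \partial_j \partial_k w\rangle. $$
By Cauchy-Schwarz, $\langle \zeta, Lw\rangle^2$ is at most $\|Lw\|^2$ times the right side of the desired inequality.

It remains to see that the functions $Lw$ are dense in the functions of mean zero. If $f \in L^2(q)$ is orthogonal to all of them, then $Lf = 0$, and $f$ is smooth by elliptic regularity. Testing with $\chi^2 f$ gives $\int \chi^2 |\nabla f|^2 q \le 4 \int f^2 |\nabla \chi|^2 q$ for every cutoff $\chi$. Letting $\chi$ increase to 1 with $\|\nabla\chi\|_\infty \to 0$, we see that $f$ is constant. \end{proof}

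\subsection{One block of scales}

Let $\phi(z) = (2\cosh(z/2))^{-2}$ be the logistic density. We use it because
$$ |\phi'| \le \phi, \qquad |\phi''| \le \phi, \qquad |(\log \phi)''| \le 1, \qquad \phi(z) \le e^{-|z|}. $$
Let $Z \in \RR^n$ have independent coordinates with density $\phi$, and let it be independent of all the other variables. Let $\Phi$ be the density of $\pi_j Z$. A translation by $w$ changes $\Phi$ by a factor of at most $e^{n|w|}$.

\begin{prop} \label{block} Let $\delta > 0$ be sufficiently small, and let $R = \delta^{-1/5}$. Suppose that $(X,\Gamma_1,\dots,\Gamma_n)$ has finitely many values, with $X \in \RR^n$ and $|X| \le R$. Suppose that $\Gamma_j$ determines a $\delta$-Lipschitz function $g_j$ with $|\pi_j X - g_j(X_j)| \le \delta^2$. Then $Y = X+Z$ satisfies
$$ \sum_j I(X;Y|\Gamma_j) - I(X;Y) \lesssim \delta^2. $$
\end{prop}

\begin{proof} Let $p$ be the density of $Y$, let $q_j$ be the density of $Y_j$, and let $q = q_1 \cdots q_n$. The ratio $p/q$ is bounded, so $\kappa = D(p\|q)$ is finite. Put $\eta = \delta R = \delta^{4/5}$. Then $\eta^{5/2} = \delta^2$ and $R^2 \eta \le 1$.

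\medskip
\emph{Step 1: The transverse coordinates.} We have $\pi_j Y - g_j(Y_j) = \pi_j Z + w$, where $w = \pi_j X - g_j(Y_j)$ is independent of $\pi_j Z$ and $|w| \le \delta^2 + \delta |Z_j|$. Since $\nabla \log \Phi(\pi_j Z)$ has mean zero, Taylor's formula gives
$$ h(\pi_j Y | Y_j, \Gamma_j) \le -\EE \log \Phi(\pi_j Z + w) \le h(\pi_j Z) + C\delta^2. $$
So $I(X;Y|\Gamma_j) = h(Y|\Gamma_j) - h(Z) \le h(Y_j|\Gamma_j) - h(Z_j) + C\delta^2$. Also $I(X;Y) = h(Y) - h(Z)$. Hence it suffices to prove that $\cD \lesssim \delta^2$, where
$$ \cD = \sum_j h(Y_j|\Gamma_j) - h(Y) = \kappa - \sum_j I(Y_j;\Gamma_j). $$
We may assume that $\cD \ge 0$.

\medskip
\emph{Step 2: Straightening the curves.} Let $p^j$ be the density of the vector with $j^{th}$ coordinate $Y_j$ and with remaining coordinates $g_j(0) + \pi_j Z$. Since $|\pi_j X - g_j(0)| \le 2\eta$, we have
$$ p^j = p(1-\psi_j), \qquad |\psi_j| \lesssim \eta. $$
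The $j^{th}$ marginal of $p^j$ is $q_j$. By data processing, $I(Y_j;\Gamma_j) = I(Y_j; \Gamma_j, \pi_j Z) \ge D_j(p^j)$. So
\begin{equation} \label{straight} 0 \le \cD \le \kappa - \sum_j D_j(p^j). \end{equation}
Lemma \ref{expand} and Pinsker's inequality give $D_j(p^j) \ge D_j(p) - C(\eta\kappa^{1/2} + \eta\kappa + \eta^3)$. Combining this with \eqref{han2} and \eqref{straight}, we get $\kappa \lesssim \eta\kappa^{1/2} + \eta\kappa + \eta^3$. As $\eta$ is small, this forces $\kappa \lesssim \eta^2$. Using $\cD \ge 0$ once more, we have
\begin{equation} \label{apriori} I(Y_j;\Gamma_j) \le \kappa \lesssim \eta^2, \qquad \|p-q\|_1 \lesssim \eta. \end{equation}
From now on the errors in Lemma \ref{expand} are $O(\eta^3)$. With $F = \sum_j P_j \psi_j$, \eqref{straight} becomes
\begin{equation} \label{first} \cD \le -\cH(p) + \int F\,(p-q) - \tfrac12 \sum_j \|P_j\psi_j\|^2 + O(\eta^3). \end{equation}

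\medskip
\emph{Step 3: Han's inequality for a corrected density.} We now eliminate $p$ from \eqref{first}. For $A \subset \{1,\dots,n\}$, let $F_A = \prod_{j \in A} P_j \prod_{j \notin A} E_j \, F$. These functions are orthogonal, they add up to $F$, and $|F_A| \lesssim \eta$. Moreover $F_A$ depends only on the coordinates in $A$, and $\sum_j P_j F_A = |A| F_A$. Define
$$ \zeta = \sum_{|A| \ge 2} \frac{F_A}{|A|-1}, \qquad Q = \sum_j \|P_j \zeta\|^2 - \|\zeta\|^2. $$
Then $\zeta$ has mean zero for $q$, $|\zeta| \lesssim \eta$, and
$$ \Big(\sum_j P_j - 1\Big) \zeta = \sum_{|A| \ge 2} F_A, \qquad Q = \langle \zeta, F\rangle. $$
Since $p$ and $q$ have the same one-dimensional marginals, $\int F_A (p-q) = 0$ for $|A| \le 1$. Let $z = \int \zeta p$, so that $p(1 - \zeta + z)$ is a probability density. By \eqref{han} and Lemma \ref{expand},
$$ 0 \le \cH\big(p(1-\zeta+z)\big) = \cH(p) - \int F\,(p-q) + \tfrac12 (Q - z^2) + O(\eta^3). $$
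We insert this in \eqref{first}, write $Q = 2\langle \zeta, F\rangle - Q$, and complete the squares:
\begin{equation} \label{second} 2\cD \le Q - \sum_j \|P_j\psi_j\|^2 + O(\eta^3) = \|\zeta\|^2 - \sum_j \|P_j(\zeta - \psi_j)\|^2 + O(\eta^3). \end{equation}

\medskip
\emph{Step 4: The form of $\psi_j$.} We claim that there are smooth functions $b_{jk}$ such that $\tilde\psi_j = \sum_{k \ne j} \partial_k^* b_{jk}$ satisfies
\begin{equation} \label{claim} |\tilde\psi_j| \lesssim \eta, \qquad \|\psi_j - \tilde\psi_j\|_{L^1(q)} \lesssim \eta^{3/2}, \qquad \|\partial_j b_{jk}\| \lesssim \delta. \end{equation}
Given the claim, replacing $\psi_j$ by $\tilde\psi_j$ in \eqref{second} costs $O(\eta \cdot \eta^{3/2}) = O(\delta^2)$. Lemma \ref{bochner} then gives $\cD \lesssim \delta^2$, as required.

To prove \eqref{claim}, take $j = 1$. Write $\Gamma = \Gamma_1$, $g = g_1$, $y = (s,y')$, and $q' = q_2 \cdots q_n$. Let $\Delta = g(X_1) - g(0)$, so that $|\Delta| \le \eta$. Define
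$$ q_\Gamma(s) = \EE[\phi(s - X_1) | \Gamma], \qquad m_\Gamma(s) = \EE[\Delta | \Gamma, Y_1 = s] = \frac{\EE[\Delta\, \phi(s-X_1)|\Gamma]}{q_\Gamma(s)}, $$
$$ \Phi_\Gamma(y') = \Phi(y' - g(0)), \qquad \bar\Phi = \EE\, \Phi_\Gamma, \qquad b(y) = \frac{\EE[m_\Gamma(s) \Phi_\Gamma(y')]}{\bar\Phi(y')}. $$
The $b_{1k}$ are the components of $b$. We have $|b| + |\nabla_{y'} b| \lesssim \eta$ and $|\partial_k q_k| \le q_k$, and so $|\tilde\psi_1| \lesssim \eta$. By \eqref{apriori} and Pinsker's inequality,
\begin{equation} \label{tv} \EE \|q_\Gamma - q_1\|_1 \lesssim \eta, \qquad \|\bar\Phi - q'\|_1 \le \|p^1 - q\|_1 \lesssim \eta. \end{equation}
Here we used that $\bar\Phi = \pi_1 p^1$.

Taylor's formula gives $\Phi(y' - \pi_1 X) = \Phi_\Gamma - \Delta \cdot \nabla \Phi_\Gamma + O(\eta^2 \Phi_\Gamma)$. Multiplying by $\phi(s - X_1)$ and taking expectations,
$$ p\, \psi_1 = p - p^1 = -\EE[q_\Gamma m_\Gamma \cdot \nabla \Phi_\Gamma] + O(\eta^2 p^1). $$
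By \eqref{apriori} and \eqref{tv}, we may replace $p$ by $q$ on the left and $q_\Gamma$ by $q_1$ on the right, with an error $O(\eta^2)$ in $L^1(\RR^n)$. Thus
$$ \| q\, \psi_1 + q_1 \dv_{y'} (\bar\Phi b) \|_1 \lesssim \eta^2, \qquad \text{while} \qquad q\, \tilde\psi_1 = -q_1 \dv_{y'}(q' b). $$
The function $G = \bar\Phi - q'$ has $\|G\|_1 \lesssim \eta$ and $\|\partial_k^2 G\|_1 \lesssim 1$. For every $t > 0$ we have $\|\partial_k G\|_1 \le 2t^{-1}\|G\|_1 + t \|\partial_k^2 G\|_1$, and so $\|\nabla G\|_1 \lesssim \eta^{1/2}$. Therefore $\|q_1 \dv_{y'}(G b)\|_1 \lesssim \eta^{3/2}$. This proves the second bound in \eqref{claim}.

Finally, $m_\Gamma'(s)$ is the covariance of $\Delta$ and $(\phi'/\phi)(s - X_1)$, given $\Gamma$ and $Y_1 = s$. Let $\sigma_\Gamma(s)^2 \le R^2$ be the variance of $X_1$ under the same conditioning. Since $g$ is $\delta$-Lipschitz and $|\phi'/\phi| \le 1$, we have $|m_\Gamma'| \le \delta \sigma_\Gamma$. Also $\EE \int \sigma_\Gamma^2 q_\Gamma \le \EE (X_1 - Y_1)^2 \lesssim 1$. By Jensen's inequality and \eqref{tv},
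$$ \int |\partial_s b|^2 q_1 \bar\Phi \le \delta^2\, \EE \int \sigma_\Gamma^2 q_1 \lesssim \delta^2 (1 + R^2\eta) \lesssim \delta^2. $$
Since $|\partial_s b| \le \delta R$, replacing $\bar\Phi$ by $q'$ costs $O(\delta^2 R^2 \eta)$. This proves the last bound in \eqref{claim}. \end{proof}

\subsection{The multiscale argument}

Proposition \ref{block} lets us shrink the ball containing $X$ by a power of $\delta$, at a cost of $C\delta^2$.

\begin{lemma} \label{step} Suppose that a $\theta$-aligned configuration has value $\cV$, and that $X$ lies in a ball $B$ of radius $\ell \ge 1$. Put
$$ \delta = \delta(\ell) = \min\big(1/2, \max(4\theta(\ell), \ell^{-1/3})\big). $$
Then there is a $\theta$-aligned configuration, with $X$ in a ball of radius $\delta^{1/10}\ell$, whose value is at least $\cV - C\delta^2$.
\end{lemma}

\begin{proof} Let $\delta_0 = \delta_0(n)$ be small. If $\delta > \delta_0$, we cover $B$ by $O(1)$ balls of radius $\delta^{1/10}\ell$, let $W$ be the first one containing $X$, and use \eqref{crude}. So assume that $\delta \le \delta_0$. Then $4\theta(\ell) \le \delta$ and $\ell \ge \delta^{-3}$.

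Let $w_j$ be the vectors attached to $B$, and let $M$ be the linear map with $M w_j = e_j$. Both $M$ and $M^{-1}$ have norm at most 2. Keep the part of $\gamma_{j,\Gamma_j}$ whose parameter lies in the projection of $B$ to the $x_j$-axis, and continue it at both ends in the direction $w_j$. The image of this curve under $M$ has tangent within $2\theta(\ell)$ of $e_j$, so it is a $\delta$-Lipschitz graph over the $x_j$-axis. The point $MX$ is within $O(1)$ of it.

Let $x_0$ be the center of $B$, let $r = 2\delta^{1/5}\ell$, and let $X' = M(X - x_0)/r$. Then $|X'| \le \delta^{-1/5}$. The distance from $X'$ to the rescaled graph is $O(\delta^{14/5})$. So Proposition \ref{block} applies to $X'$, and we put $Y = X' + Z$.

Let $U \in \ZZ^n$ be the lattice point nearest to $\delta^{1/20} Z$. Each coordinate of $U$ takes a value $k \ne 0$ with probability at most $\exp(-\delta^{-1/20}|k|/2)$, and so $H(U) \le \delta^2$. For $W = (Y,U)$ we get
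$$ \sum_j I(X;W|\Gamma_j) - I(X;W) \le \sum_j I(X';Y|\Gamma_j) - I(X';Y) + nH(U) \lesssim \delta^2. $$
Given $W$, the point $X'$ is within $\frac12 \sqrt n\, \delta^{-1/20}$ of $Y - \delta^{-1/20} U$. So $X$ lies in a ball of radius $2\sqrt n\, \delta^{3/20} \ell \le \delta^{1/10}\ell$. By \eqref{cond}, conditioning on a suitable value of $W$ gives the configuration we want. \end{proof}

We can now prove Theorem \ref{entropy}. Define $\delta_k = \delta(\ell_k)$ and $\ell_{k+1} = \delta_k^{1/10}\ell_k$, and stop when the radius drops below 1. A ball of radius less than 1 contains $O(1)$ lattice points, so a configuration in it has value $O(1)$. Repeated use of Lemma \ref{step} gives
$$ \cV \le C + C \sum_{\ell_k \ge 1} \delta_k^2. $$
The $\ell_k$ decrease at least geometrically, so the terms with $\delta_k \le \ell_k^{-1/3}$ add up to $O(1)$. For the other terms, $\delta_k = \min(1/2, 4\theta(\ell_k))$. For $m \ge 1$, let $\lambda_m$ be the length, with respect to $d\ell/\ell$, of the interval
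$$ I_m = \{\ell \in [1,\ell_0] : 2^{-m-1} < \theta(\ell) \le 2^{-m}\}. $$
If one of these terms has $\ell_k \in I_m$, then $\delta_k^2 \lesssim 4^{-m}$ and $\log(\ell_k/\ell_{k+1}) \gtrsim m$. So there are at most $1 + C\lambda_m/m$ of them in $I_m$. Hence
$$ \cV \lesssim 1 + \sum_{m \ge 1} 4^{-m}\Big(1 + \frac{\lambda_m}{m}\Big) \lesssim 1 + \int_1^{\ell_0} \beta(\theta(\ell)) \frac{d\ell}{\ell}. $$
This completes the proof of Theorem \ref{entropy}.

\section{Examples}

All of our lower bounds come from the following proposition.

\begin{prop} \label{example} Let $\omega$ be a modulus and let $S \ge 1$. There are smooth maps $u_j : \RR^n \to \RR^{n-1}$ with
$$ |u_j| \le \min(\omega(1), (5n)^{-1}), \qquad |u_j(x) - u_j(x')| \le \tfrac12 \omega(|x-x'|/S), $$
and there are finite families of curves with $g_{j,a}'(x_j) = u_j(x)$ on $\gamma_{j,a}$, for which \eqref{mk} forces $K \ge c\, e^{cJ_\omega(S)}$.
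\end{prop}

With $\omega \equiv \delta$ we have $J_\omega(S) = \beta(\delta)\log S$, and this is the lower bound in Theorem \ref{lip}.

Following \cite[Section 3]{HJ}, we build a matrix field whose columns are divergence free, and we take the flow lines of the columns. The three splittings in Lemma \ref{cell} and the passage from fields to tubes are theirs. Our task is to keep track of the scales. We start with the usual localized plane wave.

\begin{lemma} \label{wave} Let $B$ be an $n \times n$ matrix with $|B| \lesssim 1$, whose columns are orthogonal to a unit vector $\xi$. Let $\eta$ be a small power of $1/2$. There is a smooth matrix field $W$, compactly supported in $(0,1)^n$, with the following properties. Its columns are divergence free, its values are within $O(\eta)$ of the segment $[-B,B]$, and $|\nabla W| \lesssim \eta^{-3}$. For each sign, $W = \pm B$ on a union of dyadic cubes of side $\eta^3$ with total volume at least $1/2 - C\eta$.
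\end{lemma}

\begin{proof} Let $0 \le \chi \le 1$ be a cutoff supported in $(0,1)^n$ and equal to 1 near $[\eta,1-\eta]^n$, with $|\nabla^k \chi| \lesssim \eta^{-k}$ for $k = 1,2$. Let $\rho$ be smooth, odd, and 1-periodic, with $|\rho| \le 1$, $|\rho'| \lesssim \eta^{-1}$, and $\rho = 1$ on $[\eta, 1/2-\eta]$. Put
$$ \Psi(x) = \eta^2 \chi(x) \int_0^{\xi \cdot x/\eta^2} \rho. $$
For each column $b$ of $B$, let the corresponding column of $W$ be $(\xi \cdot \nabla\Psi) b - (b \cdot \nabla\Psi)\xi$. It is divergence free. It equals $\chi \rho(\xi\cdot x/\eta^2)\, b + O(\eta)$, and the error vanishes on $[\eta,1-\eta]^n$. The gradient bound follows by differentiating.

The slabs where $\rho(\xi \cdot x/\eta^2) = 1$ have period $\eta^2$ and density at least $1/2 - 2\eta$. Discarding the dyadic cubes of side $\eta^3$ that meet their boundaries, or that leave $[\eta,1-\eta]^n$, loses volume $O(\eta)$. The same holds for the other sign. \end{proof}

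For a matrix field $V$ with columns $V_j$, let $f_j$ be the $j^{th}$ coordinate of $V_j$. If $f_j > 0$, we call $u_j = \pi_j V_j/f_j$ the \emph{slope} of $V_j$.

\begin{lemma} \label{cell} Let $\tau = 2^{-m}$ with $m \ge m_0(n)$. There is a smooth matrix field $V$ with divergence free columns, equal to the identity outside a compact subset of $(0,1)^n$, such that
$$ f_j > 0, \qquad |u_j| \le 3\tau, \qquad |\nabla u_j| \le \tau^{-49}. $$
Moreover, $V$ equals a constant diagonal matrix $\Lambda$ on a union $G$ of dyadic cubes of side $\tau^{50}$, and
$$ |G| \,(\det \Lambda)^{\frac{1}{n-1}} \ge 1 + \tau^2/n. $$
\end{lemma}

\begin{proof} For $t = \pm\tau$, let
$$ A_t = \begin{pmatrix} 1 & -t \\ t & 1 \end{pmatrix} \oplus I_{n-2}, \quad B_t = \begin{pmatrix} 1+\tau^2 & -2t \\ 0 & 2 \end{pmatrix} \oplus 2I_{n-2}, \quad \Lambda_0 = \begin{pmatrix} 2+2\tau^2 & 0 \\ 0 & 2 \end{pmatrix} \oplus 4 I_{n-2}. $$
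The columns of $A_\tau - I$ are orthogonal to $e_3$. Those of $B_t - A_t$ are orthogonal to $e_1 + te_2$, and those of $\Lambda_0 - B_t$ are orthogonal to $e_2$.

We start from the constant field $I$ and add rescaled copies of the field in Lemma \ref{wave}, with $\eta = \tau^5$, in three stages. First we split $I$ into $A_\tau$ and $A_{-\tau}$. In the cubes where the field is $A_t$, we split it into $B_t$ and $2A_t - B_t$. In the cubes where it is $B_t$, we split it into $\Lambda_0$ and $2B_t - \Lambda_0$. The resulting field $V^0$ has $|\nabla V^0| \lesssim \eta^{-9} = \tau^{-45}$. It equals $\Lambda_0$ on a union $G$ of dyadic cubes of side $\tau^{45}$, with $|G| \ge 1/4 - C\tau^5$.

The only nonzero column of $2A_t - B_t$ is the first, which is $(1-\tau^2)e_1 + 2te_2$. The only nonzero column of $2B_t - \Lambda_0$ is the second, which is $-4te_1 + 2e_2$. So in every matrix above, the $j^{th}$ column lies in the convex cone $\{v : |\pi_j v| \le 3\tau v_j\}$. Hence $V^0_j$ is everywhere within $O(\tau^5)$ of this cone.

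Now let $V = (1-\tau^3)V^0 + \tau^3 I$. Then $V_j$ lies in the cone and $f_j \ge \tau^3/2$, and so $|\nabla u_j| \lesssim \tau^{-48}$. On $G$ we have $V = \Lambda = (1-\tau^3)\Lambda_0 + \tau^3 I$. Since $\det \Lambda_0 = 4^{n-1}(1+\tau^2)$,
$$ |G| \,(\det\Lambda)^{\frac1{n-1}} \ge (1 - C\tau^3)(1+\tau^2)^{\frac{1}{n-1}} \ge 1 + \tau^2/n. $$
Finally we subdivide the cubes of $G$. \end{proof}

\begin{proof}[Proof of Proposition \ref{example}] We take $m_0$ large, so that $3 \cdot 2^{-m_0} \le (5n)^{-1}$. For $m \ge m_0$, let $I_m$ be the set of $t \in [1/S,1]$ for which $m$ is the least integer that is at least $m_0$ and satisfies $32 \cdot 2^{-m} \le \omega(t)$. These intervals partition $[1/S,1]$, and they move to the left as $m$ increases. Let $\lambda_m$ be the length of $I_m$ with respect to $dt/t$.

Form a finite sequence $\tau_1 \ge \tau_2 \ge \dots \ge \tau_L$ in which $2^{-m}$ appears $\lfloor \lambda_m/(50 m \log 2) \rfloor$ times. Let $s_0 = S$ and $s_k = \tau_k^{50} s_{k-1}$. If $\tau_k = 2^{-m}$, then $s_k/S \ge \inf I_m$. Since $\omega$ is continuous, and $\beta(\omega) \lesssim 4^{-m}/m$ on $I_m$, we have
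\begin{equation} \label{choice} s_L \ge 1, \qquad 32\tau_k \le \omega(s_k/S), \qquad \sum_k \tau_k^2 \ge c J_\omega(S) - C. \end{equation}

Start with $V = I$ and the single good cube $Q_S = [0,S]^n$. At stage $k$, each good cube has side $s_{k-1}$, and $V$ is a constant diagonal matrix $\Lambda'$ on it. We replace $V$ there by a rescaled copy of the field in Lemma \ref{cell} for $\tau_k$, multiplied on the right by $\Lambda'$. The cubes in the copies of $G$ are the new good cubes. The columns remain smooth and divergence free. At the end $V$ is a constant diagonal matrix $\Lambda$ on the union $G_L$ of the good cubes, and
\begin{equation} \label{gain} S^{-n} |G_L| \,(\det \Lambda)^{\frac1{n-1}} \ge \prod_k (1 + \tau_k^2/n) \ge c\, e^{cJ_\omega(S)}. \end{equation}

The final slope $u_j$ is the sum of the slopes $u_j^{(k)}$ introduced at the various stages. At each point at most one of these is nonzero. We have $|u_j^{(k)}| \le 3\tau_k$ and $|\nabla u_j^{(k)}| \le \tau_k/s_k$. By \eqref{choice} and the two monotonicity properties of $\omega$,
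$$ |u_j(x) - u_j(x')| \le 12 \max_k \tau_k \min(1, |x-x'|/s_k) \le \tfrac12 \omega(|x-x'|/S). $$
The bound on $|u_j|$ also follows from \eqref{choice} and the choice of $m_0$.

It remains to choose the curves. Fix $j$. For $z \in [0,S]^{n-1}$, let $g_z$ define the curve with slope $u_j$ and $g_z(0) = z$. The equation $\dv V_j = 0$ is the continuity equation for this flow. So for $0 \le s \le S$, the map $z \mapsto g_z(s)$ pushes Lebesgue measure on $[0,S]^{n-1}$ forward to the measure with density $f_j$ on the slice $\{x_j = s\}$ of $Q_S$. The good cubes have side at least 1. Hence for $x \in G_L$, the set of $z$ with $|g_z(x_j) - \pi_j x| < 1/2$ has measure at least $c\Lambda_{jj}$.

Divide $[0,S]^{n-1}$ into $N_j$ equal cubes, so small that their images under all the maps $z \mapsto g_z(s)$ have diameter less than $1/2$. Take one curve from each cube. Then $\sum_a T_{j,a} \ge c N_j S^{-(n-1)} \Lambda_{jj}$ on $G_L$. So the left side of \eqref{mk} is at least
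$$ c\, S^{-n} |G_L| \,(\det\Lambda)^{\frac1{n-1}} \prod_j N_j^{\frac1{n-1}}, $$
and \eqref{gain} finishes the proof. \end{proof}

\section{On $C^1$ curves}

Here we deduce Theorem \ref{modulus}. The curves in Proposition \ref{example} belong to class (b). They also belong to class (a), because
$$ |g_{j,a}'(s) - g_{j,a}'(s')| \le \tfrac12 \omega(2|s-s'|/S) \le \omega(|s-s'|/S). $$
This gives both lower bounds. For the upper bounds, we start with the configuration from Lemma \ref{dual}.

In case (b), let $B$ be a ball of radius $\ell \ge 1$, and let $w_j$ be the vector with $j^{th}$ coordinate 1 and slope equal to the value of $u_j$ at the center of $B$. If $X \in B$, then the points of $\gamma_{j,\Gamma_j}$ with $|s - X_j| \le 2\ell$ are within $C_0\ell$ of the center, where $C_0 = C_0(n) \ge 1$. So the configuration is $\theta$-aligned with $\theta(\ell) = \omega(C_0\ell/S)$. Theorem \ref{entropy} gives $\cV \le C + CJ_\omega(S)$, as desired.

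In case (a), curves of one family can pass through the same point in different directions, and we first sort them by direction. Let $\eps = 1/\log(10S)$. Partition the unit ball of $\RR^{n-1}$ into $O(\eps^{-(n-1)})$ sets of diameter at most $\eps$. Let $W$ record, for each $j$, the set that contains $g_{j,\Gamma_j}'(X_j)$. By \eqref{crude}, we can condition on a value of $W$ at a cost of $C\log(1/\eps)$.

Let $w_j$ be any one of the tangent vectors of $\gamma_{j,\Gamma_j}$ at $X_j$ that occur after conditioning. With these vectors, the new configuration is $\theta$-aligned for
$$ \theta(\ell) = \min\big(1/2, \eps + \omega(2\ell/S)\big). $$
We have $\beta(\theta(\ell)) \lesssim \beta(\eps) + \beta(\omega(2\ell/S))$ and $\beta(\eps)\log(2\sqrt n S) \lesssim 1$. So Theorem \ref{entropy} gives
$$ \cV \le C + C\log\log(10S) + CJ_\omega(S). $$
This completes the proof of Theorem \ref{modulus}.

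The power of $\log S$ in part (a) comes only from sorting the directions. It is not needed for lines \cite{G1} or for $C^{1,1}$ curves \cite{HJ}. We expect that it is never needed, so that the criterion $J_\omega(\infty) < \infty$ would also decide the endpoint in class (a). Theorem \ref{modulus} shows that this criterion is necessary there. We do not know whether it is sufficient, even for $C^{1,\alpha}$ curves with $0 < \alpha < 1$.

\end{document}
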